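\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem{cosa}[thm]{}
\newtheorem{exa}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CM}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\SM}{\mathcal{S}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\boldsymbol{\mathsf{D}}}
\newcommand{\T}{\boldsymbol{\mathsf{T}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\lto}{\longrightarrow}
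\newcommand{\lot}{\otimes^{\mathsf{L}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\rhom}{\mathsf{R}Hom}
\DeclareMathOperator{\Sum}{Sum}
\DeclareMathOperator{\id}{id}

\title[$t$-structures and torsion pairs from perfect sets]{Construction of $t$-structures and torsion pairs from perfect sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any triangulated category with coproducts, we attach a $t$-structure to every set of objects that is perfect relative to the pre-aisle it generates. Neither a model nor a smallness condition is needed. The existence theorems of Alonso--Jerem\'{\i}as--Souto and of Neeman are special cases. The construction also shows that every perfect set generates a $t$-structure and a torsion pair, which answers a question of Bondarko. An example shows that this fails for subsets of perfect sets.
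\end{abstract}

\maketitle

\section*{Introduction}

Many $t$-structures are specified by generators. One chooses a set $\SM$ of objects in a triangulated category $\T$, closes it under coproducts, extensions and positive shifts, and hopes that the resulting subcategory $\gen{\SM}$ is an aisle. The whole difficulty is to produce the truncation triangles.

Alonso, Jerem\'{\i}as and Souto did so for every set of objects in the derived category of a Grothendieck category \cite[Theorem 3.4]{AJS}, and for sets of compact objects in any $\T$ with coproducts \cite[Theorem A.1]{AJS}. The first result was extended to categories with presentable or combinatorial models, see \cite[Proposition 1.4.4.11]{Lu} and \cite{CGR}. Neeman then removed the model and proved it for all well generated categories \cite[Theorem 2.3]{N3}. This is the most general version known to us. All these theorems depend on the generators being small with respect to some cardinal.

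Brown representability needs no such cardinal. By Krause's theorem \cite{K2}, it is enough that the generators form a \emph{perfect} set. This matters because the opposite of a nonzero compactly generated category has perfect generators but is never well generated \cite[Appendix E.1]{N1}. Bondarko proved that every perfect set generates a weight structure. He pointed out that no analogue was known for $t$-structures, and left open whether perfect sets generate torsion pairs \cite[Introduction]{B2}. Positive results were available under further hypotheses: for compact objects \cite[Theorem 4.3]{AI} and, in the case of $t$-structures, for sets with a symmetric partner \cite{B1}. Other weakenings of compactness and cocompactness, formulated in terms of towers, are studied in \cite{M} and \cite{OPS}.

In this paper we give one construction that covers both the well generated and the perfect case. Our main result on $t$-structures, Theorem \ref{aisle}, is the following.

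\emph{Let $\T$ be a triangulated category with coproducts and $\SM$ a set of objects with $\SM[1]\subset\SM$. Suppose that every map from an object of $\SM$ to a countable coproduct $\bigoplus X_n$, with $X_n\in\gen{\SM}[1]$, factors through a coproduct of maps $P_n\to X_n$, where each $P_n$ is a coproduct of objects of $\SM$. Then $\gen{\SM}$ is an aisle.}

A perfect set has this factorization property for arbitrary $X_n$. In a well generated category, every set can be enlarged to one that satisfies the hypothesis and generates the same pre-aisle. The construction itself makes no use of stability under shifts, so it also settles Bondarko's question on torsion pairs.

The proof uses a countable tower, as do the proofs of Brown representability in \cite{N1} and \cite{K2}. The usual tower, which attaches only objects of $\SM$, may fail to converge even when $\SM$ is perfect. We allow any object of the pre-aisle as a cell, and at each step we kill all those maps from $\SM[-2]$ that \emph{any} later step could kill. These maps form a set, and this fact replaces smallness. The idea of considering all factorizations through the pre-aisle at once is borrowed from the functor $H$ of \cite[Section 1]{N3}.

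The first section fixes terminology and introduces relative perfectness. The second contains two propositions on maps into a homotopy colimit. In the third we carry out the construction, deduce the existence theorems, and describe the objects of the aisle as countable homotopy colimits. The fourth section derives Neeman's theorem, and with it that of \cite{AJS}.

In the fifth section we apply the dual statements to compactly generated categories. Every compactly generated torsion pair turns out to have a right adjacent one, which \v{S}\v{t}ov\'{\i}\v{c}ek and Posp\'{\i}\v{s}il had proved for algebraic categories \cite{SP}. We also show that a complete pre-coaisle stable under pure-injective envelopes is a co-aisle, built from a single object.

The appendix shows a limit to further generalization. It exhibits an object $E$, belonging to a perfect set of generators, for which $\gen{E}$ is not an aisle. So ``well generated'' cannot be replaced by ``perfectly generated'' in Neeman's theorem.

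\section{Preliminaries on $t$-structures and perfect sets}

Throughout, $\T$ is a triangulated category with small hom-sets and set-indexed coproducts. Subcategories are full, and inclusions between classes of objects are understood up to isomorphism. Coproducts of distinguished triangles are distinguished \cite[Proposition 1.2.1 and Remark 1.2.2]{N1}. For a class $\X$ we put
\begin{align*}
\X^\perp&=\{Y \mid \Hom(X,Y)=0 \text{ for all } X\in\X\},\\
\lp\X&=\{Y \mid \Hom(Y,X)=0 \text{ for all } X\in\X\}.
\end{align*}
No shifts are involved in these definitions. We write $\Sum(\X)$ for the class of coproducts of objects of $\X$.

A \emph{torsion pair} is a pair $(\X,\Y)$ with $\Y=\X^\perp$ and $\X=\lp\Y$, such that every $M\in\T$ fits in a distinguished triangle
\[N\lto M\lto B\overset{+}{\lto}\]
with $N\in\X$ and $B\in\Y$. It is \emph{generated} by $\SM$ if $\Y=\SM^\perp$. If $\X[1]\subset\X$, then $(\X,\Y[1])$ is a $t$-structure in the sense of \cite{BBD}, and all $t$-structures arise in this way. In that case $\X$ is called an \emph{aisle} and $\Y$ a \emph{co-aisle}. Both notions are invariant under shifts.

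A \emph{cocomplete pre-aisle} is a subcategory stable under coproducts, extensions and $[1]$. It is then stable under cones. We denote by $\gen{\SM}$ the smallest one containing $\SM$. The next lemma is standard, compare \cite[Lemma 3.1]{AJS}.

\begin{lem}\label{formal}
Let $\SM$ be a set of objects with $\SM[1]\subset\SM$. Suppose that every $M\in\T$ fits in a distinguished triangle $N\to M\to B\overset{+}{\to}$ with $N\in\gen{\SM}$ and $B\in\SM^\perp$. Then:
\begin{enumerate}
\item[(i)] a cocomplete pre-aisle $\U$ with $\SM\subset\U$ and $\U\cap\SM^\perp=0$ equals $\gen{\SM}$;
\item[(ii)] $\gen{\SM}=\lp(\SM^\perp)$, and this is an aisle with right orthogonal $\SM^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) we have $\gen{\SM}\subset\U$. If $M\in\U$, then $B\in\U\cap\SM^\perp=0$, so $M\cong N$. For (ii), note that $\SM^\perp$ is stable under $[-1]$. Hence $\lp(\SM^\perp)$ is a cocomplete pre-aisle, and (i) applies to it.
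\end{proof}

\begin{cosa}
Let $\SM$ be a set and $\X$ a class of objects. We say that $\SM$ is \emph{perfect on} $\X$ if, for every $E\in\SM$ and every family $(X_n)_{n\in\NN}$ in $\X$, each map $E\to\bigoplus X_n$ factors as
\[E\lto\bigoplus_{n\in\NN}P_n\xrightarrow{\ \oplus p_n\ }\bigoplus_{n\in\NN}X_n,\qquad P_n\in\Sum(\SM).\]
We say that $\SM$ is \emph{perfect} if it is perfect on $\T$. Sets of compact objects are perfect, and so are shifts and unions of perfect sets. A map $f$ is \emph{$\SM$-null} if $\Hom(E,f)=0$ for all $E\in\SM$.
\end{cosa}

\begin{lem}\label{null}
A set $\SM$ is perfect if and only if countable coproducts of $\SM$-null maps are $\SM$-null.
\end{lem}

\begin{proof}
An $\SM$-null map kills every map from an object of $\Sum(\SM)$, which gives one implication. For the other, let $p_n\colon P_n\to X_n$ be the sum of all maps from objects of $\SM$ to $X_n$. The map $c_n$ from $X_n$ to the cone of $p_n$ is $\SM$-null. Therefore $\oplus c_n$ kills every map $E\to\bigoplus X_n$ with $E\in\SM$, and such a map factors through $\oplus p_n$.
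\end{proof}

Thus our perfect sets are those of \cite{K2}, without the requirement that they generate $\T$. In \cite{B2} the condition of the lemma is imposed on all coproducts, so the sets called perfect there are perfect here. We will solve the following problem from that paper.

\begin{prob}
Does every perfect set generate a torsion pair? In particular, does it generate a $t$-structure when it is stable under $[1]$?
\end{prob}

\section{Cellular classes and homotopy colimits}

Consider a sequence $X_0\xrightarrow{\mu_0}X_1\xrightarrow{\mu_1}\cdots$, and let $\mu$ be the endomorphism of $\bigoplus X_n$ defined by the $\mu_n$. The \emph{homotopy colimit} $X$ of \cite{BN} is given by a distinguished triangle
\[\bigoplus X_n\xrightarrow{1-\mu}\bigoplus X_n\overset{\iota}{\lto}X\overset{\partial}{\lto}\Bigl(\bigoplus X_n\Bigr)[1].\]
The components $\iota_n\colon X_n\to X$ satisfy $\iota_{n+1}\mu_n=\iota_n$. We keep this notation for the rest of the section. For each $Y$ the triangle yields the Milnor exact sequence
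\begin{equation}\label{milnor}
0\to{\varprojlim}^1\Hom(X_n[1],Y)\to\Hom(X,Y)\to\varprojlim\Hom(X_n,Y)\to0.
\end{equation}
For the constant sequence on an object $Z$ we write $\sigma$ instead of $\mu$. The map $1-\sigma$ is a split monomorphism. Indeed, if $e_n\colon Z\to\bigoplus_{\NN}Z$ are the inclusions, the map with components $-(e_0+\dots+e_{n-1})$ is a retraction.

\begin{cosa}
We call a class $\CL$ \emph{cellular} if it is stable under coproducts and extensions and has the following property: whenever $X_0$ and the cones of all the $\mu_n$ belong to $\CL$, so do the cones of all the $\iota_n$. In this situation the $X_n$ and $X$ belong to $\CL$ as well. An intersection of cellular classes is cellular.
\end{cosa}

The second part of the next lemma is a triangulated form of Eklof's lemma.

\begin{lem}\label{cell}
Every cocomplete pre-aisle is cellular. For every class $\Y$, the class $\lp\Y$ is cellular.
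\end{lem}

\begin{proof}
A cocomplete pre-aisle containing $X_0$ and the cones of the $\mu_n$ contains all the $X_n$. Being stable under coproducts and cones, it contains $X$ and the cones of the $\iota_n$.

The class $\lp\Y$ is stable under coproducts and extensions. Fix $Y\in\Y$. The cone of a map $f$ lies in $\lp Y$ exactly when $\Hom(f,Y)$ is injective and $\Hom(f[1],Y)$ is surjective. Suppose that this holds for every $\mu_n$. Then the ${\varprojlim}^1$ term in \eqref{milnor} vanishes. So $\Hom(X,Y)$ is the limit of a tower of injections, and $\Hom(\iota_n,Y)$ is injective. Moreover, $\Hom(\iota_n[1],Y)$ is the composite of the two surjections
\[\Hom(X[1],Y)\lto\varprojlim_k\Hom(X_k[1],Y)\lto\Hom(X_n[1],Y).\qedhere\]
\end{proof}

The following proposition is the key step. Its hypothesis is related to the dual Mittag-Leffler condition of \cite{OPS}, but it compares the kernels of the $\mu_n$ with the kernels of maps to one fixed object.

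\begin{prop}\label{lift}
Let $g_n\colon X_n\to Z$ be maps with $g_{n+1}\mu_n=g_n$, and let $C_n$ be the cone of $g_n$. Let $\SM$ be perfect on a class containing all the $C_n[1]$. Assume that, for $E\in\SM$ and $n\in\NN$, every map $E[-2]\to X_n$ killed by $g_n$ is killed by $\mu_n$. Then every map $x\colon E[-1]\to X$ with $E\in\SM$ factors through $\iota$.
\end{prop}

\begin{proof}
Put $y=(\partial x)[-1]\colon E[-2]\to\bigoplus X_n$. We know that $(1-\mu)y=0$, and we must prove that $y=0$.

Let $g=\oplus g_n\colon\bigoplus X_n\to\bigoplus_{\NN}Z$. Since $g\mu=\sigma g$, we have $(1-\sigma)gy=0$, and hence $gy=0$. So $y$ factors through the coproduct of the maps $C_n[-1]\to X_n$. Now $C_n[-1]=(C_n[1])[-2]$. By perfectness, $y$ factors through a coproduct of maps
\[q_n\colon P_n[-2]\lto C_n[-1]\lto X_n,\qquad P_n\in\Sum(\SM).\]
We have $g_nq_n=0$. The assumption, applied to each summand of $P_n[-2]$, gives $\mu_nq_n=0$. Therefore $\mu y=0$ and $y=(1-\mu)y=0$.
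\end{proof}

\begin{prop}\label{inj}
Let $f\colon X\to M$ be a map and put $f_n=f\iota_n$. Let $\SM$ be perfect on a class containing all the $X_n[1]$. Assume that, for all $E\in\SM$ and $n\in\NN$:
\begin{enumerate}
\item[(a)] every map $E[-1]\to X$ factors through $\iota$;
\item[(b)] for every $q\colon E[-1]\to X_n$, the map $f_nq$ factors through $f_0$;
\item[(c)] every map $E[-1]\to X_n$ killed by $f_n$ is killed by $\mu_n$.
\end{enumerate}
Then $\Hom(E[-1],f)$ is injective for all $E\in\SM$.
\end{prop}

\begin{proof}
Conditions (b) and (c) remain true for $E\in\Sum(\SM)$. Let $x\colon E[-1]\to X$ with $E\in\SM$. By (a) and perfectness, $x$ is a composite
\[E[-1]\lto\bigoplus P_n[-1]\xrightarrow{\ \oplus q_n\ }\bigoplus X_n\overset{\iota}{\lto}X,\qquad P_n\in\Sum(\SM).\]
By (b) there are maps $r_n\colon P_n[-1]\to X_0$ with $f_0r_n=f_nq_n$. The difference $q_n-\mu_{n-1}\cdots\mu_0r_n$ is killed by $f_n$, hence by $\mu_n$, hence by $\iota_n$. This says that $\iota_nq_n=\iota_0r_n$ for all $n$. Consequently $x=\iota_0z$ for some $z\colon E[-1]\to X_0$. If $fx=0$, then $f_0z=0$. By (c) we get $\mu_0z=0$, and so $x=\iota_1\mu_0z=0$.
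\end{proof}

\section{Construction of $t$-structures and torsion pairs}

\begin{thm}\label{main}
Let $\CL$ be a cellular class in $\T$, and let $\SM\subset\CL$ be a set that is perfect on $\CL[1]$. Then every $M\in\T$ fits in a distinguished triangle
\[N\lto M\lto B\overset{+}{\lto}\]
with $N\in\CL$ and $B\in\SM^\perp$.
\end{thm}

\begin{proof}
We construct a sequence of objects $N_n\in\CL$ with compatible maps $f_n\colon N_n\to M$.

Consider the maps $a\colon D\to M$, with $D\in\SM\cup\SM[-1]$, that factor through some object of $\CL$. They form a set. For each of them choose a factorization $D\to L_a\to M$ with $L_a\in\CL$. Let $N_0=\bigoplus_aL_a$, and let $f_0\colon N_0\to M$ be the induced map.

Suppose that $f_n\colon N_n\to M$ has been defined. Call a map $a\colon D\to N_n$, with $D\in\SM[-1]\cup\SM[-2]$, \emph{erasable} if it has a factorization
\[D\lto L_a[-1]\overset{w_a}{\lto}N_n\qquad\text{with } L_a\in\CL\text{ and } f_nw_a=0.\]
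The erasable maps also form a set. Choose one such factorization for each of them, and form the distinguished triangle
\[\bigoplus_aL_a[-1]\xrightarrow{(w_a)}N_n\overset{\mu_n}{\lto}N_{n+1}\lto\bigoplus_aL_a.\]
Since $f_n$ kills the first map, there is $f_{n+1}\colon N_{n+1}\to M$ with $f_{n+1}\mu_n=f_n$. The cone of $\mu_n$ lies in $\CL$, so $N_{n+1}\in\CL$. By construction, $\mu_n$ kills every erasable map.

Let $N$ be the homotopy colimit of the $N_n$. By \eqref{milnor} there is $f\colon N\to M$ with $f\iota_n=f_n$ for all $n$. As $\CL$ is cellular, we have $N\in\CL$, and there are distinguished triangles
\[C_n[-1]\overset{v_n}{\lto}N_n\overset{\iota_n}{\lto}N\lto C_n,\qquad C_n\in\CL.\]
The objects $C_n[1]$ and $N_n[1]$ lie in $\CL[1]$, on which $\SM$ is perfect. We check the conditions of Proposition \ref{inj} for $f$. Let $E\in\SM$.

(a) A map $E[-2]\to N_n$ killed by $\iota_n$ factors through $v_n$. Since $C_n\in\CL$ and $f_nv_n=f\iota_nv_n=0$, this map is erasable, so it is already killed by $\mu_n$. Proposition \ref{lift}, with $Z=N$ and $g_n=\iota_n$, now gives (a).

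(b) For $q\colon E[-1]\to N_n$, the map $f_nq$ factors through the object $N_n$ of $\CL$. By the definition of $N_0$, it factors through $f_0$.

(c) If $q\colon E[-1]\to N_n$ is killed by $f_n$, then it is erasable: take $L_q=E$ and $w_q=q$. So $\mu_nq=0$.

We conclude that $\Hom(E[-1],f)$ is injective. Also, every map $E\to M$ factors through $f_0$, because $E\in\CL$. Hence $\Hom(E,f)$ is surjective. If $B$ is the cone of $f$, the long exact sequence gives $\Hom(E,B)=0$.
\end{proof}

\begin{thm}\label{aisle}
Let $\SM$ be a set of objects of $\T$ with $\SM[1]\subset\SM$. If $\SM$ is perfect on $\gen{\SM}[1]$, then $\gen{\SM}$ is an aisle. That is, $(\gen{\SM},\SM^\perp[1])$ is a $t$-structure on $\T$.
\end{thm}

\begin{proof}
By Lemma \ref{cell}, Theorem \ref{main} applies to $\CL=\gen{\SM}$. Now use Lemma \ref{formal}.
\end{proof}

\begin{thm}\label{perfect}
Let $\SM$ be any perfect set of objects of $\T$.
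\begin{enumerate}
\item[(i)] The cocomplete pre-aisle $\gen{\SM}$ is an aisle.
\item[(ii)] The pair $(\lp(\SM^\perp),\SM^\perp)$ is a torsion pair. Its left class consists of the direct summands of objects of the smallest cellular class containing $\SM$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), apply Theorem \ref{aisle} to the perfect set $\bigcup_{k\geq0}\SM[k]$.

For (ii), let $\CL$ be the smallest cellular class containing $\SM$. By Lemma \ref{cell} it lies in $\lp(\SM^\perp)$, so Theorem \ref{main} provides the required triangles. If $M\in\lp(\SM^\perp)$, the map $M\to B$ is zero, and $M$ is a direct summand of $N\in\CL$.
\end{proof}

\begin{rem}
This solves the Problem of Section 1. For compact objects, (i) is \cite[Theorem A.1]{AJS} and the torsion pair in (ii) is that of \cite[Theorem 4.3]{AI}. When $\SM[-1]\subset\SM$, part (ii) gives the weight structures of \cite{B2}.
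\end{rem}

The cells used in Theorem \ref{main} are not explicit. They can be replaced by coproducts of generators if we allow one negative shift. For compact generators no shift is needed \cite[Theorem A.9]{KN}; for well generated categories compare \cite[Proposition 2.5]{N3}. Example \ref{padic} will show that the shift cannot be avoided in general.

\begin{prop}\label{tower}
Let $\SM$ be a set with $\SM[1]\subset\SM$ that is perfect on $\U=\gen{\SM}$. Then every $M\in\U$ is the homotopy colimit of a sequence in which $X_0$ and the cones of all the $\mu_n$ belong to $\Sum(\SM[-1])$.
\end{prop}

\begin{proof}
Let $f_0\colon X_0\to M$ be the sum of all maps $E[-1]\to M$ with $E\in\SM$. Given $f_n\colon X_n\to M$, let $X_{n+1}$ be the cone of the sum of all maps $E[-2]\to X_n$, with $E\in\SM$, that are killed by $f_n$. Extend $f_n$ to $f_{n+1}\colon X_{n+1}\to M$. Let $X$ be the homotopy colimit, and choose $f\colon X\to M$ with $f\iota_n=f_n$.

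The objects $X_n[1]$ and $X[1]$ belong to $\U$. Hence so do the cones of the $f_n$ and of $f$, by stability under extensions. Proposition \ref{lift}, with $Z=M$ and $g_n=f_n$, gives condition (a) of Proposition \ref{inj}. Condition (b) holds by the choice of $f_0$, and (c) holds because $\SM[-1]\subset\SM[-2]$. So $\Hom(E[-1],f)$ is injective for $E\in\SM$. Moreover $\Hom(E,f)$ is surjective, because $\SM\subset\SM[-1]$. The cone of $f$ therefore lies in $\U\cap\SM^\perp=\U\cap\U^\perp=0$.
\end{proof}

\section{Well generated categories and $t$-structures}

A set of objects in a well generated category need not be perfect. We show here that the relative condition of Theorem \ref{aisle} can always be arranged.

\begin{cosa}\label{wg}
We use the following facts from \cite[Chapters 3, 4 and 8]{N1}. Let $\T$ be well generated and $\SM$ a set of objects. For a large enough regular cardinal $\alpha$, the $\alpha$-compact objects form an essentially small triangulated subcategory $\T^\alpha$ that contains $\SM$ and is stable under coproducts of fewer than $\alpha$ objects. Moreover, every map $D\to\bigoplus_{i\in I}X_i$ with $D\in\T^\alpha$ factors through a coproduct of maps $D_i\to X_i$, where all $D_i$ are in $\T^\alpha$ and fewer than $\alpha$ of them are nonzero.
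\end{cosa}

The next lemma is due to Neeman \cite[Lemma 2.2]{N3}. We include the short argument.

\begin{lem}\label{factor}
In the situation of \ref{wg}, put $\CM=\gen{\SM}\cap\T^\alpha$. Every map from an object of $\T^\alpha$ to an object of $\gen{\SM}$ factors through an object of $\CM$.
\end{lem}

\begin{proof}
Let $\CR$ be the class of those $X$ such that every map from an object of $\T^\alpha$ to $X$ factors through an object of $\CM$. It contains $\SM$ and is stable under $[1]$. By \ref{wg} it is stable under coproducts. It remains to treat extensions.

Let $X\to Y\to Z\overset{+}{\to}$ be distinguished with $X,Z\in\CR$, and let $D\to Y$ be a map with $D\in\T^\alpha$. Factor $D\to Z$ through some $C\in\CM$, and form a distinguished triangle $D'\to D\to C\overset{+}{\to}$. Then $D'\in\T^\alpha$, the map $D'\to Y$ lifts to $X$, and the lifting factors through some $C'\in\CM$. The maps $D\to Y$ and $C'\to Y$ agree on $D'$. So $D\to Y$ factors through the homotopy pushout $C''$ of $D\leftarrow D'\to C'$. By \cite[Lemma 1.4.4]{N1} there is a distinguished triangle $C'\to C''\to C\overset{+}{\to}$, whence $C''\in\CM$.
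\end{proof}

\begin{cor}[Neeman]
If $\SM$ is a set of objects in a well generated triangulated category, then $\gen{\SM}$ is an aisle.
\end{cor}

\begin{proof}
Let $\SM'$ be a set of representatives of the objects of $\CM$. Then $\SM'[1]\subset\SM'$ and $\gen{\SM'}=\gen{\SM}$. By \ref{wg} and Lemma \ref{factor}, the set $\SM'$ is perfect on $\gen{\SM}$, which contains $\gen{\SM}[1]$. Apply Theorem \ref{aisle}.
\end{proof}

\begin{rem}
The derived category of a Grothendieck category is well generated \cite{N2}. So \cite[Theorem 3.4]{AJS} is also a special case of Theorem \ref{aisle}.
\end{rem}

\section{Co-aisles and adjacent torsion pairs}

In this section $\T$ is compactly generated. It has products, so the results of Section 3 apply to $\T^{\op}$, whose translation functor is $[-1]$. A set is \emph{coperfect} (on a class) if it is perfect (on that class) in $\T^{\op}$. A \emph{complete pre-coaisle} is a subcategory stable under products, extensions and $[-1]$.

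By Brown representability, each compact object $C$ has a \emph{Brown--Comenetz dual} $I_C$, defined by
\[\Hom(-,I_C)\cong\Hom_{\ZZ}(\Hom(C,-),\QQ/\ZZ).\]
These objects were used as a perfect set in $\T^{\op}$ in \cite{K2} and \cite{B2}.

\begin{thm}\label{ttf}
Let $\CM$ be any set of compact objects of $\T$. Then $(\CM^\perp,(\CM^\perp)^\perp)$ is a torsion pair. If $\CM[-1]\subset\CM$, then $(\CM^\perp)^\perp$ is the smallest complete pre-coaisle containing the objects $I_C$ with $C\in\CM$.
\end{thm}

\begin{proof}
Put $\SM=\{I_C\mid C\in\CM\}$. For a map $f$ we have $\Hom(f,I_C)=0$ if and only if $\Hom(C,f)=0$. The latter condition is stable under products, so $\SM$ is coperfect by Lemma \ref{null}. Taking identity maps for $f$ shows that $\lp\SM=\CM^\perp$. The first assertion is now the dual of Theorem \ref{perfect}(ii). Since $I_{C[-1]}\cong I_C[-1]$, the second is the dual of Theorem \ref{aisle}.
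\end{proof}

\begin{rem}
Thus every compactly generated torsion pair has a right adjacent torsion pair. This was known for algebraic $\T$ \cite[Theorem 3.11]{SP}, and for $\CM$ stable under $[1]$ or under $[-1]$ \cite{B1,B2}.
\end{rem}

\begin{cosa}
We recall some facts on purity from \cite[Section 1]{K1}. Let $\yo X$ be the restriction of $\Hom(-,X)$ to the subcategory $\T^c$ of compact objects. A map $f$ is a \emph{pure monomorphism} if $\yo f$ is a monomorphism of $\T^c$-modules. Such maps are stable under products. If $E$ is \emph{pure-injective}, then $\yo E$ is an injective module and $\Hom(X,E)\to\Hom(\yo X,\yo E)$ is bijective for all $X$. In particular, maps to $E$ extend along pure monomorphisms. Pure-injective objects are stable under products and shifts.
\end{cosa}

In the next theorem no set of cogenerators is given in advance. The hypothesis holds whenever $\V$ is stable under pure-injective envelopes.

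\begin{thm}\label{pure}
Let $\V$ be a complete pre-coaisle of $\T$. Assume that every object of $\V$ has a pure monomorphism to a pure-injective object of $\V$. Then $\V$ is a co-aisle, and it is the smallest complete pre-coaisle containing a certain pure-injective object $E$. Every object of $\V$ is the homotopy limit of a countable tower whose first term and successive fibres are products of objects $E[k]$ with $k\leq1$.
\end{thm}

\begin{proof}
Consider the pairs $(C,K)$, where $C$ is in a skeleton of $\T^c$ and $K\subset\yo C$ is a submodule, such that $\yo C/K$ embeds in $\yo X$ for some $X\in\V$. They form a set. For each pair, the hypothesis provides a pure-injective $E_{C,K}\in\V$ and an embedding of $\yo C/K$ in $\yo E_{C,K}$. Put $E=\prod E_{C,K}$ and $\SM=\{E[-k]\mid k\geq0\}\subset\V$.

Let $X\in\V$, and let $a\colon C\to X$ be a nonzero map with $C$ compact. The image of $\yo a$ embeds in $\yo E$. This embedding extends to $\yo X$, so there is $h\colon X\to E$ with $ha\neq0$. It follows that $\V\cap\lp\SM=0$, and that the canonical map
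\[u_X\colon X\lto E^{\Hom(X,E)}\]
is a pure monomorphism. For a family $(X_n)$ in $\V$, the map $\prod u_{X_n}$ is then a pure monomorphism, and every map $\prod X_n\to E[-k]$ factors through it. In other words, $\SM$ is coperfect on $\V$.

The smallest complete pre-coaisle $\V'$ containing $\SM$ lies in $\V$. By the dual of Theorem \ref{aisle} it is a co-aisle, and by the dual of Lemma \ref{formal}(i) it equals $\V$. The last assertion is the dual of Proposition \ref{tower}.
\end{proof}

\begin{rem}
Definable complete pre-coaisles satisfy the hypothesis. For them the existence of the $t$-structure is known, see \cite{AMV}, and \cite[Proposition 5.10]{LV} for a related criterion in algebraic categories. In that case Theorem \ref{pure} adds the description of $\V$.
\end{rem}

The following example explains why Theorem \ref{main} needs more than the tower of \cite[Theorem A.1]{AJS}.

\begin{exa}\label{padic}
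Let $\T=\D(\ZZ)$, let $p$ be a prime, and put $\SM=\{\ZZ/p\,[-k]\mid k\geq0\}$. The group $\Hom(X,\ZZ/p\,[-k])$ is the dual of the vector space $H^k(X\lot\ZZ/p)$, and $-\lot\ZZ/p$ preserves products. So $\SM$ is coperfect, and the smallest complete pre-coaisle containing it is $\V=(\lp\SM)^\perp$.

We use a familiar non-separated Ext-$p$-complete group. Put $G=\bigoplus_{n\geq1}\ZZ/p^n$ and
\[A=\ext^1(\ZZ/p^\infty,G)\cong\rhom(\ZZ/p^\infty,G)[1].\]
Let $X\in\lp\SM$, so that $X\lot\ZZ/p$ has cohomology only in degrees $\leq-1$. The same then holds for $Y=X\lot\ZZ/p^\infty$, and the triangle $X\lot\ZZ/p\to Y\overset{p}{\to}Y\overset{+}{\to}$ shows that $H^{-1}Y$ is $p$-divisible. Hence
\[\Hom(X,A)=\Hom(Y,G[1])=\Hom(H^{-1}Y,G)=0,\]
and $A\in\V$. The kernel of $A\to\ext^1(\ZZ/p^n,G)$ is $p^nA$. So \eqref{milnor} gives
\[\bigcap_np^nA\cong{\varprojlim}^1\Hom(\ZZ/p^n,G).\]
This tower consists of countable groups and is not Mittag-Leffler, since the images in $\Hom(\ZZ/p,G)$ decrease strictly. By \cite{G}, such a tower has nonzero ${\varprojlim}^1$.

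Now take any distinguished triangles $B_{n+1}\to B_n\to Q_n\overset{+}{\to}$, where $B_0=A$ and each $Q_n$ is a product of objects of $\SM$. Then $H^0B_{n+1}$ is a subgroup of $H^0B_n$ containing $pH^0B_n$. If $B$ is the homotopy limit of the $B_n$, the image of $H^0B\to A$ is $\bigcap H^0B_n\supset\bigcap p^nA\neq0$. As $A\in\V$, we get $B\notin\lp\SM$. So the usual tower does not produce the truncation of $A$.

Similarly, let $(X_n)$ be a tower whose first term and fibres are products of objects of $\SM$. Then $H^{-1}X_n=0$ and $p^{n+1}H^0X_n=0$. The group $H^0$ of its homotopy limit embeds in $\prod H^0X_n$, so it has no nonzero element divisible by all powers of $p$. Thus $A$ is not even a summand of such a limit, and the shift in Proposition \ref{tower} is necessary.
\end{exa}

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{thm}{0}

\section*{Appendix: An object that generates no $t$-structure}

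In a well generated category every set of objects is contained in a perfect set, by \ref{wg}. One might therefore expect every subset of a perfect set to generate an aisle. We show that this is false. A localizing subcategory without a right adjoint was first given in \cite{CN}. In our example one object generates the subcategory, and the ambient category is perfectly generated.

\begin{cosa}
Fix a field $k$. For a vector space $V$ put $FV=V\oplus V^{**}$. Let $\A$ be the category of triples $X=(V,W,\varphi)$, where $V$ and $W$ are vector spaces and $\varphi\colon FV\to W$ is linear. Morphisms are pairs of linear maps commuting with $\varphi$. We write $V(X)$ and $W(X)$ for the two spaces, and $a\colon V(X)\to W(X)$ for the first component of $\varphi$. Since $F$ is exact, $\A$ is abelian, with kernels and cokernels computed componentwise.

The coproduct of a family $(V_i,W_i,\varphi_i)$ has components $\bigoplus V_i$ and $W$, where $W$ is the pushout of $\bigoplus W_i\leftarrow\bigoplus FV_i\to F(\bigoplus V_i)$. The right-hand map is injective, so there is a natural exact sequence
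\[0\lto\bigoplus W_i\lto W\lto F\Bigl(\bigoplus V_i\Bigr)\Big/\bigoplus FV_i\lto0.\]
Its outer terms are exact functors of the family. Hence coproducts in $\A$ are exact.

Put $P(V)=(V,FV,\id)$ and $Q(W)=(0,W,0)$. These functors are left adjoint to the exact functors $V(-)$ and $W(-)$, so their values are projective. Every $X=(V,W,\varphi)$ has a resolution
\[0\lto Q(FV)\lto P(V)\oplus Q(W)\lto X\lto0.\]
Therefore $\T=\D(\A)$ is equivalent to the homotopy category of complexes of projectives, and it has small hom-sets. It has coproducts, and the cohomology functors preserve them.

Write $P=P(k)$ and $Q=Q(k)$. The natural transformation $a$ is induced by a map $Q\to P$. Define $E$ by the distinguished triangle $Q\to P\to E\to Q[1]$. For $X\in\T$ we obtain a long exact sequence
\begin{equation}\label{les}
\begin{split}
\cdots\to\Hom(E,X[i])\to V(H^iX)&\overset{a}{\to}W(H^iX)\\
&\to\Hom(E,X[i+1])\to\cdots
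\end{split}
\end{equation}
\end{cosa}

\begin{thm}
The set $\CR$ of all shifts of $P$, $Q$ and $E$ is perfect, and $\CR^\perp=0$. However, $\gen{E}$ is not an aisle, and the inclusion of the localizing subcategory generated by $E$ has no right adjoint.
\end{thm}

\begin{proof}
The shifts of $P$ and $Q$ corepresent the components of cohomology, so $\CR^\perp=0$. Let $f_n\colon X_n\to Y_n$ be $\CR$-null maps, and put $f=\oplus f_n$. Each $f_n$ is zero on cohomology, hence so is $f$. Thus $f$ kills all maps from shifts of $P$ and $Q$.

Let $x\colon E\to\bigoplus X_n$ have components $x_n\colon E\to X_n$. Since $\Hom(P,-)=V(H^0(-))$ preserves coproducts, there is an $m$ such that $x-\sum_{n\leq m}x_n$ vanishes on $P$. This difference factors through $Q[1]$, so $f$ kills it. As $f$ also kills each $x_n$, we get $fx=0$. The same argument applies to the shifts of $E$. By Lemma \ref{null}, $\CR$ is perfect.

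Let $\SM$ be any set of shifts of $E$ that contains $E$ and $E[-1]$. Let $M=P(V_0)$, with $V_0$ of infinite dimension. We claim that there is no distinguished triangle $N\to M\to B\overset{+}{\to}$ with $N\in\lp(\SM^\perp)$ and $B\in\SM^\perp$. Taking $\SM=\{E[j]\mid j\geq-1\}$ then shows that $\gen{E}[-1]$ is not an aisle. Taking all shifts of $E$ gives the last assertion.

Suppose that such a triangle exists. Let $\CB\subset\A$ consist of the objects for which $a$ is bijective. By \eqref{les}, we have $\CB\subset\SM^\perp$ and $H^0B\in\CB$. Every map from $M$ to an object of $\CB$ factors through $M\to B$. Applying $H^0$, we see that it factors through $M\to H^0B$. So the category of objects of $\CB$ under $M$ has a weakly initial object.

Identifying $W$ with $V$ by means of $a$, this category is equivalent to that of vector spaces $V$ with a linear map $V_0\oplus V^{**}\to V$. These are the algebras for the endofunctor $V\mapsto V_0\oplus V^{**}$. They form a complete category with small hom-sets, and such a category has an initial object as soon as it has a weakly initial one \cite[V.6, Theorem 1]{ML}. By Lambek's lemma \cite{La}, the structure map of an initial algebra is invertible. We obtain a vector space with $V\cong V_0\oplus V^{**}$. It has infinite dimension, so $\dim V^{**}>\dim V$, a contradiction.
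\end{proof}

\begin{rem}
Consequently, the hypothesis of Theorem \ref{aisle} cannot be dropped. Nor can it be weakened by taking the $P_n$ in $\Sum(\CR)$ for an auxiliary set $\CR$. We do not claim that it is necessary. In particular, we leave open the question in \cite{CGR} of whether, in ZFC, every singly generated complete pre-coaisle of spectra is a co-aisle.
\end{rem}

\end{document}
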